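# The exact victory set and the time-optimal synthesis for Lotka–Volterra competition with strategic aggression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the "civil war" model of Affili, Dipierro, Rossi and Valdinoci when the aggressiveness is confined to an interval $[m,M]$. We determine the victory set for every such interval. For populations of unequal fitness it was known only for $[0,\infty)$ and for a single constant. For $M<\infty$ we also solve the minimum time problem. The fastest strategy is unique, the maximum principle is sufficient, and the minimum time function is $C^1$. The fastest strategy has at most one switch if the defender is fitter and at most three if the attacker is fitter. Both bounds are attained, and we give a necessary and sufficient condition for singular arcs to occur.

## 1. The problem and the known results

Fix $\rho,c>0$ and write $x=(u,v)$ and $s=1-u-v$. The model of [1] is

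$$\dot x=f_a(x):\qquad \dot u=u(s-ac),\qquad \dot v=\rho vs-au. \tag{1}$$

Let $\Omega=(0,\infty)^2$ and $\Delta=\{x\in\Omega:s\ge0\}$. Fix $0\le m\le M\le\infty$ with $m<\infty$ and $M>0$.

A *strategy* is a measurable, locally bounded function $a(t)$ with values in $[m,M]$, taken up to equality a.e. It *wins* from $x\in\Omega$ if $v$ vanishes in finite time; $u$ always stays positive. Let $T(x)\in(0,\infty]$ be the infimum of the winning times, and let $V_{m,M}=\{T<\infty\}$ be the *victory set*. For a constant $a>0$ put $E(a)=V_{a,a}$.

The monograph [1] uses piecewise continuous strategies and the unit square, which trajectories do not leave before victory. All the strategies we produce are piecewise continuous, so our results apply to that setting by restriction.

If $\rho=1$, then $r=v/u$ solves $\dot r=a(cr-1)$ and both problems are elementary. **We assume $\rho\ne1$ throughout.**

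To my knowledge the best previous results are the following, from [1].

* The set $V_{0,\infty}$ is computed. In that range one jump suffices to win, but constant strategies do not suffice (Theorems 3.3–3.5).
* For every other range, $V_{m,M}\subsetneq V_{0,\infty}$, and outer bounds on $V_{m,M}$ are given (Theorem 3.6, Proposition 7.5).
* For bounded ranges a fastest strategy exists, and it takes values in $\{m,M,a_s(x(t))\}$ (Theorem 3.7), where
$$a_s(x)=\frac{s\,[(2c+1-\rho c)u+\rho c]}{2c(1+c)u}. \tag{2}$$
Singular arcs, on which $a=a_s$, are observed numerically. Uniqueness and the number and order of the arcs are not determined.

The later papers [2, 3] concern boundary control of diffusive systems without the attack term.

Put
$$P_0=(u_0,v_0)=\frac{(\rho c,\,1)}{1+\rho c},\qquad P_a=(1-ac)P_0 .$$
The only result we use from [1] is the phase portrait for constant strategies, restricted to $\Delta$.

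**Fact** ([1, Theorem 3.2 and Propositions 5.1, 5.7, 5.9]). *For each constant $a>0$ there are $u_a\in(0,1)$ and a positive increasing $C^1$ function $\gamma_a$ on $(0,u_a]$, with $\gamma_a(0^+)=0$ and $\gamma_a(u_a)=1-u_a$, with the following properties.*

* *A point of $\Delta$ lies in $E(a)$ if and only if $u>u_a$ or $v<\gamma_a(u)$.*
* *The graph of $\gamma_a$ is forward invariant under $f_a$.*
* *If $ac<1$, the graph contains $P_a$ and the trajectories on it tend to $P_a$. If $ac\ge1$, they tend to the origin and $\gamma_a'(0^+)$ is finite.*

## 2. New results

Complete the family $\gamma_a$ by
$$\gamma_0(u)=v_0(u/u_0)^\rho\ \text{ on }(0,u_0],\qquad \gamma_\infty(u)=u/c\ \text{ on }(0,u_\infty],\quad u_\infty=\frac c{1+c}.$$
Set
$$(\alpha,\beta)=(m,M)\ \text{ if }\rho<1,\qquad(\alpha,\beta)=(M,m)\ \text{ if }\rho>1 .$$
Let $\Gamma=\gamma_\alpha$ on $(0,u_\alpha]$. For $u\ge u_\alpha$ let $v=\Gamma(u)$ solve
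$$\frac{dv}{du}=\frac{\beta u-\rho vs}{u(\beta c-s)},\qquad v(u_\alpha)=1-u_\alpha. \tag{3}$$
The right side means $\rho v/u$ if $\beta=0$ and $1/c$ if $\beta=\infty$. On $\{s\le0\}$ it is always a convex combination of these two positive quantities. Hence the solution is global and increasing, and it lies in $\{s<0\}$ for $u>u_\alpha$.

**Theorem 1 (victory set).**

**(a)** For every range, $V_{m,M}=\{(u,v)\in\Omega: v<\Gamma(u)\}$.

**(b)** Every point of $V_{m,M}$ has a piecewise constant winning strategy with at most one jump. If $m>0$ and $M<\infty$, the single feedback "$a=\beta$ when $s<0$, and $a=\alpha$ when $s\ge0$" wins from all of $V_{m,M}$.

**(c)** Let $m<M<\infty$. Every point of $V_{m,M}\cap\Delta$ has a constant winning strategy. Every point of the graph of $\Gamma$ outside $\Delta$ has a neighbourhood from which no constant in $[m,M]$ wins.

For $(m,M)=(0,\infty)$, part (a) gives the formulas of [1, Theorem 3.3].

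For $\rho<1$ define
$$\kappa=\frac{c(1-\rho)}{1+c},\qquad \sigma=s+\frac{\rho cv-u}{\kappa},\qquad S=\{x\in\Omega:\sigma=0,\ s>0\}.$$
The set $S$ is an open segment from $P_0$ to the $u$-axis. An *$S$-arc* is a piece of trajectory along $S$ with $a=a_s(x)$. A word such as $MmSM$ denotes a concatenation of arcs in that order, some of which may be absent. *Extremals* are the winning trajectories that satisfy the maximum principle; see Section 5.

**Theorem 2 (fastest victory).** Let $0\le m<M<\infty$ and $V=V_{m,M}$.

**(a)** Exactly one extremal starts from each $x\in V$. Its strategy is the unique fastest strategy.

**(b)** We have $T\in C^1(V)$ and $\min_{b\in[m,M]}\nabla T\cdot f_b=-1$ everywhere in $V$. If $\rho<1$, all sublevel sets of $T$ are convex.

**(c)** If $\rho>1$, the fastest strategy is of type $mM$, and both arcs occur for some initial points. Let $\theta$ be the winning time of the constant strategy $M$. The switch takes place at the first time at which the state lies in
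$$W=\{x\in E(M):c\,\theta_u+\theta_v\ge0\}.$$
This set does not depend on $m$.

**(d)** If $\rho<1$, the fastest strategy is of type $MmSM$. There is a point $P_*\in S$, depending only on $\rho,c,M$, at which every optimal $S$-arc ends. The number $m_*=a_s(P_*)$ satisfies $0<m_*<M$. Moreover:

* an $S$-arc occurs for some initial point if and only if $m<m_*$;
* all four arcs occur for some initial point if and only if $0<m<m_*$.

The graph of $\Gamma$ is a barrier in the sense of Isaacs [4]. Switching functions and singular loci are standard tools for planar problems [5]. Leaving a singular arc before its control reaches $M$ is known as prior saturation; see [6]. The main new ingredients are the sign identity (7) and Lemmas 6 and 7, which give global uniqueness.

## 3. Basic identities

Put $D=\rho cv-u$ and $I=v/u^\rho$. Along (1),
$$\dot s=-(u+\rho v)s+(1+c)au,\qquad \dot D=\rho sD+(\rho-1)u(s-ac),\qquad \dot I=au^{-\rho}D. \tag{4}$$
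Thus the conditions $s\ge0$ and $s>0$ persist until victory. With $a\equiv0$, each trajectory in $\Omega$ tends to the point of $\{s=0\}$ with the same value of $I$. Along that line, $I$ is strictly decreasing in $u$ and $D=(1+\rho c)(u_0-u)$.

The Jacobian of $f_a$ is
$$J_a=\begin{pmatrix}s-ac-u&-u\\-\rho v-a&\rho(s-v)\end{pmatrix}. \tag{5}$$
Let $k$ be the slope of a solution of the linearized system, or let $k=-p_1/p_2$ for a solution of the adjoint system $\dot p=-J_a^{\top}p$. In both cases
$$\dot k=R_a(x,k):=(uk-\rho v)(1+k)+(\rho-1)sk+a(ck-1). \tag{6}$$
Define
$$N=\rho v-ku,\qquad \varphi=1-ck .$$
Direct differentiation gives
$$\dot N=\big(\rho s+u(1+k)\big)N-(\rho-1)au. \tag{7}$$
Expanding the quadratic polynomial $R_a(x,\cdot)$ at $k=1/c$ gives
$$\dot\varphi=B(t)\varphi+\Lambda,\qquad \Lambda=-cR_a(x,1/c)=(1-\rho)s+\frac{1+c}{c}D, \tag{8}$$
with $B$ locally bounded. Finally, for every number $b$,
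$$(k,-1)\cdot f_b=bu\varphi-sN. \tag{9}$$

We often use the following consequence of variation of constants.

**Sign rule.** Let $\dot y=h(t)y-g(t)$ on $[0,\tau]$, with $h,g$ bounded, $g\ge0$ and $y(\tau)\ge0$. Then $y\ge0$. Moreover $y(t)>0$ if $y(\tau)>0$ or if $g$ is not a.e. zero on $(t,\tau)$.

**Lemma 3.** If $M<\infty$, then $T:\Omega\to(0,\infty]$ is continuous, and the infimum is attained wherever it is finite. In particular each $E(a)$ is open.

*Proof.* Until victory, $u\le\max(1,u(0))$ and $v\le\max(1,v(0))$. Suppose $x_n\to x$ and $a_n$ wins from $x_n$ at time $\tau_n\to\tau<\infty$. Along a subsequence the strategies converge weak-$*$ and the trajectories converge uniformly. Since (1) is affine in $a$, the limit is a trajectory with $v(\tau)=0$. This proves attainment and lower semicontinuity.

If a strategy wins at time $\tau$, continue it by $M$. Then $v<0$ just after $\tau$, and continuous dependence gives upper semicontinuity. ∎

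## 4. Proof of Theorem 1

**Lemma 4.** Let $0<a<\infty$. On the graph of $\gamma_a$, the function $N=\rho\gamma_a-u\gamma_a'$ satisfies $(\rho-1)N\ge0$, with strict inequality except possibly at $P_a$. Also $(\rho-1)D>0$ at $(u_a,1-u_a)$.

*Proof.* Take a nonconstant trajectory on the graph. Its velocity solves the linearized system, so $k=\gamma_a'(u(t))\ge0$ satisfies (6).

The coefficient $h=\rho s+u(1+k)$ in (7) is at least $\rho s+u$, which has a positive limit. By the Fact, $N$ stays bounded. Therefore
$$N(t)=(\rho-1)\int_t^\infty a\,u(r)\,e^{-\int_t^r h}\,dr .$$
This gives the strict sign, and continuity gives the weak sign at $P_a$. At $(u_a,1-u_a)$ the velocity is $-au(c,1)$, so $k=1/c$ and $D=cN$. ∎

Assume $M<\infty$ in Steps 1–3.

**Step 1: no strategy wins from $\{v\ge\Gamma(u)\}$.** On the graph of $\Gamma$ let $H_b=(\Gamma',-1)\cdot f_b$. We show that $H_b\le0$ for all $b\in[m,M]$.

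For $u<u_\alpha$ we have $H_\alpha=0$. By (9),
$$H_b=(b-\alpha)\,u(1-c\Gamma').$$
If $\alpha>0$, then $\alpha u(1-c\Gamma')=sN$ and Lemma 4 applies. If $\alpha=0$, then $\rho<1$ and $u(1-c\Gamma')=-D<0$. In both cases $1-c\Gamma'$ has the sign of $\rho-1$, except that it may vanish at one point. Since $(\rho-1)(b-\alpha)\le0$, we get $H_b\le0$.

For $u>u_\alpha$ we have $H_\beta=0$, and (3) gives
$$H_b=(b-\beta)\frac{sD}{\beta c-s},\qquad \frac{dD}{du}=\rho-1+\frac{\rho|s|}{u(\beta c+|s|)}\,D .$$
At $u_\alpha$ we have $(\rho-1)D\ge0$, by Lemma 4 or because $D(P_0)=0$. Hence $(\rho-1)D>0$ for $u>u_\alpha$. Since $s<0$ and $(\rho-1)(b-\beta)\ge0$, we get $H_b\le0$, with equality only for $b=\beta$.

Along any trajectory, $y=v-\Gamma(u)$ therefore satisfies $\dot y\ge-C|y|$ a.e. on compact time intervals. A corner of $\Gamma$ at $u_\alpha$ is harmless: $\dot u=0$ a.e. on $\{u=u_\alpha\}$, so the left derivative can be used there. By Gronwall's inequality, $y\ge0$ persists. Since $\Gamma>0$, victory is impossible.

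**Step 2: every point $x$ below $\Gamma$ is winning.** First let $x\in\Delta$. If $\alpha>0$, the constant $\alpha$ wins by the Fact.

If $\alpha=0$, then $\rho<1$ and $I(x)<I(P_0)$. Under $a\equiv0$ the trajectory has $u>u_0$ at some finite time $\bar t$. For small constant $a>0$, the state at time $\bar t$ therefore lies in $\Delta$ and satisfies $u>u_0$ and $I<I(P_a)$. By Lemma 4, $\gamma_a(u)/u^\rho$ is nondecreasing. So at this state either $u>u_a$ or $\gamma_a(u)\ge I(P_a)u^\rho>v$. Hence the constant $a$ wins.

Now let $s(x)<0$, which forces $u>u_\alpha$. Apply the constant $\beta$.

* Suppose $\beta>0$. While $s\le0$ we have $\dot u\le-\beta cu$, and the orbit solves the differential equation in (3). By uniqueness it stays below $\Gamma$, so it cannot reach $u=u_\alpha$ with $s\le0$. Thus in finite time it either wins or reaches a point of $\{s=0\}$ with $u>u_\alpha$. From there the previous case applies.
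* Suppose $\beta=0$, so that $\alpha=M$. The trajectory tends to a point of $\{s=0\}$ with $u>u_M$. It therefore enters the open set $E(M)$ in finite time, and we switch to $M$.

This proves (a) and (b) for $M<\infty$, and the first assertion of (c).

**Step 3: the rest of (c).** Let $\bar x=(\bar u,\Gamma(\bar u))$ with $\bar u>u_\alpha$. Suppose that $x_n\to\bar x$ and $x_n\in E(a_n)$, with constants $a_n\in[m,M]$ tending to $b$.

The $f_b$-trajectory of $\bar x$ cannot enter the open set $\{v>\Gamma(u)\}$, by continuous dependence and Step 1. So it stays on the graph, and $H_b=0$ along it. This forces $b=\beta$. If $\beta>0$, the trajectory goes on to cover an interval of values $u<u_\alpha$. There $H_\beta$ vanishes at no more than one point, a contradiction.

It remains to consider $b=\beta=0$, so that $\rho>1$. By Lemma 4, $u_M<u_0$. Hence $I(\bar x)=I(u_M,1-u_M)>I(P_0)$, and $D(\bar x)>0$ by Step 1.

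Since $D<0$ at victory, for large $n$ the trajectory from $x_n$ has a first zero of $D$. Until then $I$ is nondecreasing. On $\{D=0\}$ we have $x=(1-s)P_0$ and $I=(1-s)^{1-\rho}I(P_0)$. So at that first zero $s\ge\varepsilon$, with $\varepsilon>0$ independent of large $n$. Then (4) gives $\dot D=(\rho-1)u(s-a_nc)>0$ there for large $n$, a contradiction.

**Step 4: $M=\infty$.** The set $V_{m,\infty}$ is the increasing union of the sets $V_{m,M}$ with $M$ finite. It suffices to check that the corresponding functions $\Gamma$ converge pointwise to the stated one.

For $\rho<1$ this follows by letting $\beta\to\infty$ in (3). For $\rho>1$, the ratio $r=v/u$ satisfies $\dot r=(\rho-1)sr+M(cr-1)$ under $f_M$. Since $0\le s\le1$ in $\Delta$, the constant $M$ wins there if $r<M/(Mc+\rho-1)$ and does not win if $r\ge1/c$. Therefore
$$\frac{Mu}{Mc+\rho-1}\le\gamma_M(u)\le\frac uc .$$
So $\gamma_M\to\gamma_\infty$ and $u_M\to u_\infty$. Continuous dependence in (3) finishes the proof. ∎

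## 5. Extremals

From now on $0\le m<M<\infty$.

Consider any strategy that wins at time $\tau$. Let $p$ solve $\dot p=-J_a^\top p$ with $p(\tau)=(0,-1)$. By (5), the pair $(p_1,-p_2)$ solves, in reversed time, a linear system with positive off-diagonal coefficients. Hence
$$p=\lambda\,(k,-1),\qquad \lambda>0\ \text{ on }[0,\tau],\qquad k>0\ \text{ on }[0,\tau),\qquad k(\tau)=0 .$$

The strategy is not a.e. zero on any interval $(t,\tau)$, since otherwise $v$ could not vanish. As $N(\tau)=0$, identity (7) and the sign rule give
$$(\rho-1)N>0\quad\text{on }[0,\tau). \tag{10}$$

We call the trajectory an *extremal* if $a(t)$ maximizes $p\cdot f_b$ over $b\in[m,M]$ for a.e. $t$. By (9), this means that
$$a=M\ \text{ where }\varphi>0,\qquad a=m\ \text{ where }\varphi<0 .$$
Since $\varphi(\tau)=1$, every extremal ends with an $M$-arc.

**Lemma 5.** Every fastest trajectory is an extremal. Along any extremal,
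$$\max_{b\in[m,M]}p\cdot f_b\equiv Mu(\tau)>0, \tag{11}$$
and
$$\varphi=0\ \Longrightarrow\ (\rho-1)D>0\ \text{ and }\ (\rho-1)s<0. \tag{12}$$

*Proof.* For a fastest trajectory, Pontryagin's maximum principle [7] gives a nonzero adjoint solution with three properties. It is orthogonal to $\{v=0\}$ at time $\tau$, the strategy maximizes $p\cdot f_b$ a.e., and this maximum is nonnegative. After scaling, $p(\tau)=(0,\pm1)$.

The plus sign would force $m=0$ and $a=0$ near $\tau$, which is incompatible with $v(\tau)=0$. So the trajectory is an extremal.

Along any extremal the left side of (11) is a Lipschitz function of time. At a.e. time $t$ it is touched from below by $p\cdot f_b$ with the fixed value $b=a(t)$, whose derivative at $t$ is zero. So it is constant, and its value at $\tau$ is $Mu(\tau)$.

If $\varphi=0$, then $D=cN$, and (9) and (11) give $sN<0$. Now (12) follows from (10). ∎

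By (8), $\Phi=\varphi\,e^{-\int B}$ is a $C^1$ function with the sign of $\varphi$, and
$$\operatorname{sign}\dot\Phi=\operatorname{sign}\Lambda. \tag{13}$$

## 6. The case $\rho>1$: proof of Theorem 2(a) and (c)

At a zero of $\varphi$, (12) gives $s<0<D$, and so $\Lambda>0$. By (13), $\varphi$ has at most one zero. Hence every extremal is of type $mM$. We must show that its switching time is determined by its initial point.

The field $f_M$ is transversal to the positive $u$-axis. So $\theta$ is smooth on $E(M)$ and extends smoothly across that axis. The adjoint $p$ has constant pairing with solutions of the linearized system, which gives
$$\nabla\theta(x(0))=-\frac{p(0)}{Mu(\tau)}. \tag{14}$$
Thus $\theta_v>0$. Along each $f_M$-trajectory, the smooth function $k(u,v)=-\theta_u/\theta_v$ is the $k$ of Section 5. In the rest of this section, $k$, $N$ and $\varphi$ denote the resulting functions on $E(M)$. By (10), $N>0$.

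We have
$$f_M\cdot\nabla\theta=-1,\qquad f_0\cdot\nabla\theta=\theta_v\,sN,\qquad f_m=\tfrac mM f_M+\big(1-\tfrac mM\big)f_0. \tag{15}$$

**Lemma 6.** At each point of $E(M)$ where $\varphi=0$, we have $f_m\cdot\nabla\varphi>0$.

*Proof.* Put
$$X=u(k_u+kk_v),\qquad Y=(\rho-1)k-X,\qquad L=k_v .$$
By (6), $f_M\cdot\nabla k=R(u,v,k)$, where $R=R_M$. The partial derivatives of $R$ are
$$R_u=k(1+k)-(\rho-1)k,\qquad R_v=-\rho(1+k)-(\rho-1)k,$$
$$R_k=u(1+k)-N+(\rho-1)s+Mc .$$
Let $C=R_k+u(1+k)$. Then
$$R_u+kR_v=-2(\rho-1)k(1+k),\qquad R=Ck-2uk(1+k)-N-M .$$
Differentiate $f_M\cdot\nabla k=R$ in $u$ and in $v$. Along $f_M$-trajectories this gives
$$\begin{aligned}
\dot X&=CX-2(\rho-1)uk(1+k),\\
\dot Y&=CY-(\rho-1)(N+M),\\
\dot L&=\big(R_k-uk-\rho(s-v)\big)L-\big(\rho(1+k)+Y\big).
\end{aligned}$$
On the axis $v=0$ we have $k=k_u=0$, so $X=Y=0$ there. The equation for $k$ reads $-MuL=-M$ on the axis, so $L=1/u$. The sign rule now gives, in turn, $X>0$, $Y>0$ and $L>0$ on $E(M)$.

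Suppose $\varphi=0$ at a point. The first identity in (15), together with (9), gives $\theta_v\,sN=-1$. Hence $s<0$, $D=cN>0$ and $\Lambda>0$. It follows that
$$f_M\cdot\nabla\varphi=\Lambda>0,\qquad f_0\cdot\nabla\varphi=-cs\,(uk_u+\rho vk_v)=-cs\,(X+NL)>0 .$$
Since $f_m$ is a convex combination of $f_M$ and $f_0$, the lemma follows. ∎

Note that $W=\{x\in E(M):\varphi\ge0\}$. Take an extremal whose $M$-arc starts at time $t_1\ge0$. Then $x(t_1)\in W$.

Suppose that also $x(t')\in W$ for some $t'<t_1$. Then $t_1>0$, so $\varphi(x(t_1))=0$ and $s(t_1)<0$. Hence $s<0$ on $[0,t_1]$. By (15), $\theta$ is nonincreasing along the $m$-arc while that arc is in $E(M)$. The sublevel sets of $\theta$ are closed in $\Omega$ by Lemma 3. So $x([t',t_1])\subset E(M)$.

The function $\varphi(x(t))$ is nonnegative at $t'$, and by Lemma 6 it has positive derivative at each of its zeros. It is therefore positive at $t_1$, a contradiction.

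So $t_1$ is the first time at which the $f_m$-trajectory lies in $W$, and at most one extremal starts from each point. Lemmas 3 and 5 now give (a) and the description in (c). Both arcs occur from the points of $V\setminus E(M)$, and this set is nonempty by Theorem 1(c). ∎

## 7. The case $\rho<1$

### 7.1 Sufficiency, uniqueness and convexity

The next computation is modelled on Mangasarian's sufficiency argument [8]. Our Hamiltonian is not concave in $x$, but the indefinite part can be absorbed into an integrating factor.

**Lemma 7.** Let $(x,a)$ be an extremal that wins at time $\tau$, with adjoint $p$. Let $(\tilde x,\tilde a)$ be any trajectory from $\Omega$ that wins at a time $\tilde\tau\le\tau$. If $p(0)\cdot(\tilde x(0)-x(0))\le0$, then $\tilde\tau=\tau$, $\tilde x=x$, and $\tilde a=a$ a.e. on $[0,\tau]$.

*Proof.* For the moment let $\tilde x$ be any solution of (1) with $\tilde u\ge0$ and $\tilde a\in[m,M]$. Put
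$$(\xi,\eta)=\tilde x-x,\qquad \delta=\xi+\eta,\qquad \Psi=p\cdot(\tilde x-x)=\lambda(k\xi-\eta).$$
Since (1) is quadratic in $x$, we have exactly
$$f_{\tilde a}(\tilde x)-f_a(x)-J_a(x)(\tilde x-x)=-\delta\,(\xi,\rho\eta)-(\tilde a-a)\,\tilde u\,(c,1).$$
Take the scalar product with $p$, and use
$$k\xi-\rho\eta=\frac{k+\rho}{1+k}(k\xi-\eta)+\frac{(1-\rho)k}{1+k}\,\delta .$$
The result is
$$\dot\Psi+\frac{k+\rho}{1+k}\,\delta\,\Psi=-\lambda\left[\frac{(1-\rho)k}{1+k}\,\delta^2+(a-\tilde a)\,\tilde u\,\varphi\right]. \tag{16}$$
Both terms in the bracket are nonnegative, the second because $a$ is extremal.

First apply (16) to the solution $\tilde x\equiv(0,0)$. Then $\Psi=\lambda(v-ku)$ vanishes at $\tau$, and $\delta\ne0$. The sign rule gives
$$v-ku>0\quad\text{on }[0,\tau). \tag{17}$$

Now take $\tilde x$ as in the statement. From $\Psi(0)\le0$ and (16) we get $\Psi\le0$ on $[0,\tilde\tau]$. At time $\tilde\tau$ we have $\tilde v=0$, so
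$$\Psi=\lambda\,(k\tilde u+v-ku).$$
By (17) this is positive if $\tilde\tau<\tau$. Hence $\tilde\tau=\tau$ and $\Psi(\tau)=0$.

By (16), this forces $\Psi\equiv0$ and $\delta\equiv0$. Then $k\xi=\eta=-\xi$, so $\xi=\eta=0$. The first equation of (1) gives $\tilde a=a$ a.e. ∎

Take $\tilde x(0)=x(0)$. The lemma shows that every extremal is the unique fastest trajectory from its initial point. With Lemmas 3 and 5, this proves Theorem 2(a).

To prove convexity, let $T(x_1),T(x_2)\le t<\infty$, and suppose that $T>t$ somewhere on the segment $[x_1,x_2]$. By continuity the segment contains a point $x$ with $t<T(x)<\infty$. Lemma 7, applied to the extremal from $x$, gives $p(0)\cdot(x_i-x)>0$ for both $i=1,2$. This is impossible. So the sublevel sets of $T$ are convex.

### 7.2 The order of the arcs

Here $\Lambda=(1-\rho)\sigma$, so $\dot\Phi$ has the sign of $\sigma=s+D/\kappa$. Put $z=s-D/\kappa$ and $\nu=1/c+\rho/\kappa>0$. From (4),
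$$\dot z=-\nu sD,\qquad\text{and}\qquad \dot\sigma=2(1+c)\,u\,(a-a_s)\ \text{ at points of }S. \tag{18}$$
In particular, whatever the strategy, $\sigma$ is strictly decreasing near a visit to $S$ where $a_s>M$. It is strictly increasing near a visit where $a_s<m$.

On $S$ we have $z=2s$, $\dot z=\nu\kappa s^2>0$, and $(1+\rho c)u=\rho c(1-s)+\kappa s$. The last relation gives $\frac{d}{ds}(s/u)=u_0/u^2>0$. By (2), $a_s$ therefore has positive derivative with respect to $z$ along $S$, and it tends to $0$ at $P_0$.

Take an extremal and let $Z=\{t:\varphi(t)=0\}$. If $Z$ is empty, then $a\equiv M$. Otherwise put $t_0=\min Z$ and $t_1=\max Z<\tau$. Since $\varphi>0$ on $(t_1,\tau]$, we have
$$\sigma(t_1)\ge0. \tag{19}$$
Call a component of $[t_0,t_1]\setminus Z$ an *$M$-gap* or an *$m$-gap*, according to the constant value of $a$ on it.

**Claim 1.** *The value of $a_s$ strictly increases along the visits to $S$ during $[t_0,t_1]$.*

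By (12), $s>0>D$ on $Z$. Hence $s>0$ on $[t_0,t_1]$.

Suppose $D>0$ somewhere in a gap with control $b$. Let $(e,e')$ be a maximal interval in that gap on which $D>0$. Then $D$ vanishes at both ends and $\dot D(e)\ge0\ge\dot D(e')$. By (4),
$$z(e)=s(e)\le bc\le s(e')=z(e').$$
But $z$ strictly decreases on $(e,e')$ by (18), a contradiction.

Thus $D\le0$ and $z$ is nondecreasing on $[t_0,t_1]$. Since $\dot z>0$ at visits to $S$, the claim follows.

**Claim 2.** *There is no $M$-gap.*

In such a gap $\Phi$ is positive and vanishes at both ends. So $\sigma$ takes a positive value, and then a negative value at a later time $e^+$. In between there is a time with $\sigma=0$ and $\dot\sigma\le0$. At that time $a_s\ge M$.

By Claim 1, $a_s>M$ at all later visits to $S$ up to time $t_1$. So $\sigma$ cannot return to zero from below in $(e^+,t_1]$. Hence $\sigma(t_1)<0$, contradicting (19).

**Claim 3.** *If $(t',t'')$ is an $m$-gap, then $m>0$, $\sigma(t')<0$ and $t'=t_0$.*

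As in Claim 2, the gap contains a time with $\sigma=0$ and $\dot\sigma\ge0$. At that time $0<a_s\le m$.

Since $\Phi<0$ in the gap, $\sigma(t')\le0$. If $\sigma(t')=0$, Claim 1 gives $a_s<m$ at $t'$. Then $\sigma$, and hence $\Phi$, is positive just after $t'$, which is false. So $\sigma(t')<0$.

If $t'>0$, it follows that $\Phi>0$ just before $t'$. By Claim 2, $\Phi\le0$ on $[t_0,t_1]$. Hence $t'=t_0$.

On any interval contained in $Z$ we have $\sigma\equiv0$, and so $a=a_s$ by (18). Such an interval is an $S$-arc.

If there is no gap, then $Z=[t_0,t_1]$ and the type is $MSM$ or $mSM$. Otherwise there is exactly one gap. It is an $m$-gap starting at $t_0$, and $\varphi>0$ before $t_0$. In all cases the type is $MmSM$.

### 7.3 The threshold $m_*$ and sharpness

**$S$-arcs occur when $m=0$.** On $S$ we have $v<u/(\rho c)$ and $s>0$. Since $u/(\rho c)\le\gamma_0(u)$ for $u\le u_0$, Theorem 1 gives $S\subset V_{0,M}$. By Lemma 4, $u_M>u_0$, and so $\gamma_M(u_0)\le1-u_M<v_0$. Hence the points of $S$ near $P_0$ are not in $E(M)$.

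Consider the extremal from such a point. By Claims 2 and 3 it has no gap. If it had no $S$-arc, it would consist of a nontrivial arc with $a=0$ followed by an $M$-arc. By (18), $\sigma$ becomes negative and stays negative on the first arc. This contradicts (19).

**The exit point is unique.** Suppose an extremal for some range $[m,M]$ has an $S$-arc ending at $P$. Then $a_s(P)\le M$. Let $y\in S$ lie between $P_0$ and $P$. The feedback $a_s$ moves $y$ along $S$ to $P$ in finite time, and $k\equiv1/c$ solves (6) on the way. Appending the final $M$-arc from $P$ gives an extremal for every range $[m',M]$ with $0\le m'\le a_s(y)$.

Take $m'=0$ and $y$ close to $P_0$. Uniqueness of extremals shows that $P$ depends neither on the original extremal nor on $m$. Call this point $P_*$, and put $m_*=a_s(P_*)\in(0,M]$.

The construction produces an extremal with an $S$-arc whenever $m<m_*$, and this extremal is optimal by (a). Conversely, $m\le a_s<m_*$ in the interior of any optimal $S$-arc.

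**The inequality $m_*<M$.** Let an $f_b$-trajectory pass at time $0$ through a point of $S$ where $a_s=b$. Its velocity there is tangent to $S$. Differentiating (18) along $S$ gives
$$\sigma(0)=\dot\sigma(0)=0,\qquad \ddot\sigma(0)=-2(1+c)\,u\,\frac{da_s}{dz}\,\dot z<0. \tag{20}$$
If $m_*=M$, then $\sigma$, and hence $\Phi$, would be negative at the beginning of the final $M$-arc from $P_*$. This is impossible.

**Four arcs.** If all four arcs occur, there is an $m$-gap and an $S$-arc. Hence $0<m<m_*$.

Conversely, let $0<m<m_*$, and let $y_m\in S$ be the point where $a_s=m$. For $y\in S$ near $y_m$, solve (1) and (6) backwards with $a=m$, $x(0)=y$ and $k(0)=1/c$.

For $y=y_m$, (20) gives $\sigma<0$ on some interval $[-\varepsilon,0)$, and so $\varphi(-\varepsilon)>0$. By continuous dependence, $\varphi(-\varepsilon)>0$ also holds for a nearby $y$ with $m<a_s(y)<m_*$. For this $y$ we have $\dot\sigma(0)<0$, so $\varphi<0$ just before time $0$. Hence there is $t'\in(-\varepsilon,0)$ with $\varphi(t')=0$ and $\varphi<0$ on $(t',0)$.

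Follow this $m$-arc by the $S$-arc from $y$ to $P_*$ and then by the final $M$-arc. The result is an extremal with an $m$-gap, so $\sigma(t')<0$ by Claim 3. Prolong it backwards from $t'$ for a short time with $a=M$. By (13), $\varphi>0$ on the new piece.

We obtain an extremal with four nontrivial arcs, which lies in $\Delta$ until victory. It is optimal by (a). This proves Theorem 2(d). ∎

## 8. Regularity of the minimum time function

It remains to prove the first sentence of Theorem 2(b), for any $\rho\ne1$. The link between uniqueness of optimal trajectories and differentiability is classical [9]. We give a direct argument.

For $x\in V$, take its extremal, with winning time $\tau=T(x)$ and adjoint $p$. Put
$$G(x)=-\frac{p(0)}{Mu(\tau)} .$$
Continue the optimal strategy by $M$ after $\tau$, so that it equals $M$ in a neighbourhood of $\tau$. By the implicit function theorem, the winning time of this fixed strategy is a $C^1$ function of the initial point near $x$. It is at least $T$ and equals $T$ at $x$. As in (14), its gradient at $x$ is $G(x)$. Therefore
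$$T(x+h)\le T(x)+G(x)\cdot h+o(|h|). \tag{21}$$

The map $G$ is continuous. To see this, let $x_n\to x$ in $V$. Then $T(x_n)\to T(x)$ by Lemma 3. Any weak-$*$ limit of the optimal strategies from $x_n$ wins from $x$ at time $T(x)$, so by (a) it is the optimal strategy from $x$. The state and adjoint equations are affine in $a$, so the states and adjoints converge uniformly. Hence $G(x_n)\to G(x)$.

Now take a segment $[x,x+h]\subset V$. By (21), the continuous function
$$t\mapsto T(x+th)-\int_0^tG(x+rh)\cdot h\,dr$$
has nonpositive upper right derivative, so it is nonincreasing. Applying this also to the reversed segment gives
$$T(x+h)-T(x)=\int_0^1G(x+rh)\cdot h\,dr .$$
Thus $T\in C^1(V)$ and $\nabla T=G$. Finally, (11) at time $0$ reads $\min_{b\in[m,M]}\nabla T\cdot f_b=-1$. This completes the proof of Theorem 2. ∎
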